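\documentclass[amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}
\title{Lower bound on the light quark mass $m_q$ from QCD sum rules in the $I=0$ scalar channel without a resonance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an inequality that bounds the Laplace sum rule of the $I=0$ scalar channel in terms of the low-energy theorem for the pion scalar form factor, the scalar radius and the $\pi\pi$ $S$-matrix element. It needs no resonance shapes, no continuum threshold and no assumption on the zeros of the form factor, and it allows for inelastic states. With the five-loop correlator and $\langle r^2\rangle=0.61\pm0.04\,\textrm{fm}^2$ we obtain $m_q(2\,\textrm{GeV})=\frac12(m_u+m_d)\geq2.98\pm0.34\,\textrm{MeV}$. At a Borel scale where the nonperturbative terms amount to 2\%, the limit is $2.45\pm0.25\,\textrm{MeV}$. The best earlier limit of this kind is $2.84\,\textrm{MeV}$. We show that the published unitarity bounds in this channel omit a symmetry factor, which reduces that limit to $2.01\,\textrm{MeV}$. Combined with the lattice quark mass, our inequality gives $\langle r^2\rangle\leq0.68\pm0.05\,\textrm{fm}^2$.
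\end{abstract}

\maketitle

\section{Introduction}

The masses of the $u$ and $d$ quarks are free parameters of QCD. Since quarks are confined, their masses have to be inferred from hadronic quantities, and agreement between unrelated methods is a test of the theory. The most precise method is lattice QCD, which gives $m_q(2\,\textrm{GeV})=\frac12(m_u+m_d)=3.387(39)\,\textrm{MeV}$ with $2+1$ flavors \cite{FLAG}. QCD sum rules provide an independent check in the continuum.

Most sum rule studies use the pion channel. With a model for the excited pions, Dominguez et al.\ found $m_q(2\,\textrm{GeV})=3.9\pm0.3\,\textrm{MeV}$ \cite{DMS}. If only the pion pole and positivity are kept, one obtains lower bounds instead \cite{Becchi,LRT,Steele,BCK,Narison}.

The $I=0$ scalar channel has no such pole, and its spectral density is usually modeled. Cherry and Pennington related it to the $\pi\pi$ amplitude \cite{Cherry}. Yuan et al.\ used two Breit-Wigner peaks, normalized by the low-energy theorem, together with a continuum, and obtained $m_q(2\,\textrm{GeV})=4.7^{+0.8}_{-0.7}\,\textrm{MeV}$ \cite{Yuan}. Yin et al.\ later used unitarized chiral form factors and found $3.46^{+0.16}_{-0.22}\pm0.33\,\textrm{MeV}$ \cite{Yin}. The spread raises the question of what the channel implies without a hadronic model.

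Lellouch et al.\ \cite{LRT} addressed this question by applying the Meiman-Okubo method \cite{MO} to the second derivative of the correlator. Caprini \cite{Caprini} added the five-loop correlator and the phase shift up to the $K\bar K$ threshold. She reported $m_u+m_d\geq5.68\,\textrm{MeV}$ for a scalar radius of $0.61\,\textrm{fm}^2$, which to our knowledge is the best published limit of this type. Dominguez-Clarimon et al.\ \cite{DRT} reached $9.7\pm0.4\,\textrm{MeV}$, in conflict with the lattice. They assumed in addition a form factor without zeros, a model for its high-energy phase, and local duality.

Here we extend the unitarity method to the Laplace sum rule of Ref.~\cite{Yuan}, which is much more sensitive to low energies. We first correct the normalization of the two-pion term in Refs.~\cite{LRT,Caprini,DRT}. We then show that the Laplace transform alone gives no bound, and that a small admixture of a second sum rule cures this. The resulting inequality is linear in the $\pi\pi$ $S$-matrix element, and its evaluation takes one integral over an explicit test function.

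\section{QCD sum rule inequality for the $I=0$ scalar channel}

We work in the isospin limit with the correlator
\begin{equation}
\Pi(q^2)=i\int d^4x\,e^{iqx}\langle0|T\,j(x)j(0)|0\rangle,\qquad j=m_q(\bar uu+\bar dd),
\end{equation}
and write $\rho(s)=\textrm{Im}\,\Pi(s)/\pi$. The current is $\sqrt2$ times that of Ref.~\cite{Yuan}. We take the power corrections and the instanton term from Eq.~(2) of that paper, and the perturbative series for three flavors from Refs.~\cite{BCK,CK}:
\begin{equation}
\label{eq:laplace}
\begin{split}
\int ds\,e^{-s\tau}\rho(s)=m_q^2(\mu)\Big\{&\frac{3}{4\pi^2\tau^2}\left(1+4.821a+21.98a^2+53.14a^3-31.6a^4\right)\\
&+\frac{\langle\alpha_sG^2\rangle}{4\pi}\Big(1+\frac{11}{2}a\Big)+6\langle m_q\bar qq\rangle\Big(1+\frac{13}{3}a\Big)\\
&-\frac{352}{27}\pi\kappa\alpha_s\langle\bar qq\rangle^2\Big[\frac{\alpha_s(\mu)}{\alpha_s(1\,\textrm{GeV})}\Big]^{1/9}\tau
+\frac{3\rho_c^2}{4\pi^2\tau^3}e^{-z}\big[K_0(z)+K_1(z)\big]\Big\}.
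\end{split}
\end{equation}
Here $\mu^2=1/\tau$, $a=\alpha_s(\mu)/\pi$ and $z=\rho_c^2/2\tau$. The instanton size is $\rho_c$, and $\kappa$ measures the violation of factorization. We also need the second derivative of $\Pi$ at $q^2=-Q^2$. With $a=\alpha_s(Q)/\pi$, its perturbative part gives \cite{BCK}
\begin{equation}
\label{eq:second}
\int ds\,\frac{\rho(s)}{(1+s/Q^2)^3}=m_q^2(Q)\frac{3Q^4}{8\pi^2}\left(1+3.667a+14.18a^2+77.37a^3+511.8a^4\right).
\end{equation}

On the hadronic side, the pion scalar form factor is defined by
\begin{equation}
\langle\pi^a\pi^b,\textrm{out}|j(0)|0\rangle=\delta^{ab}F(s),\qquad
F(s)=F(0)\left[1+\tfrac16\langle r^2\rangle s+\dots\right].
\end{equation}
It is real analytic in the plane cut along $s\geq4m_\pi^2$. We assume only that it grows no faster than $|s|$, whereas QCD predicts a decrease. Its two-pion contribution to $\rho$ is
\begin{equation}
\label{eq:norm}
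\rho_{\pi\pi}=\frac{1}{2\pi}\cdot\frac{1}{2!}\cdot3\cdot\frac{\sigma}{8\pi}|F|^2=c\,\sigma|F|^2,\qquad
c=\frac{3}{32\pi^2},\qquad\sigma=\sqrt{1-\frac{4m_\pi^2}{s}} .
\end{equation}
The factor 3 is the sum over $a$ and $b$, and $\sigma/8\pi$ is the phase space. The factor $1/2!$ is needed because the sum and the integral count each two-pion state twice.

Equation~\eqref{eq:norm} agrees with Ref.~\cite{Yuan}. However, Eq.~(24) of Ref.~\cite{LRT}, Eq.~(9) of Ref.~\cite{Caprini} and Eq.~(2.7) of Ref.~\cite{DRT} (arXiv numbering) correspond to $c=3/16\pi^2$, with the same current, form factor and perturbative normalization. We therefore check $c$ independently.

Three pions with $m_\pi^2\propto m_q$ contribute $(3m_\pi^4/64\pi^2)\ln m_\pi^2$ to the vacuum energy density $\mathcal E$. The chiral logarithm of $\Pi(0)=-m_q^2\,\partial^2\mathcal E/\partial m_q^2$ is thus $-(3m_\pi^4/32\pi^2)\ln m_\pi^2$. The same logarithm comes from $\int ds\,\rho_{\pi\pi}/s$ with the leading-order value $F=m_\pi^2$, which gives $-c\,m_\pi^4\ln m_\pi^2$. This confirms Eq.~\eqref{eq:norm}. The limits on $m_q^2$ are proportional to $c$, so the scalar-channel mass limits that follow from the printed formulas of Refs.~\cite{LRT,Caprini,DRT} must be divided by $\sqrt2$.

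We now replace the resonance model by unitarity. Consider the space of states with $I=J=0$ and a fixed total momentum of invariant mass $\sqrt s$. Let $|\textrm{in}\rangle$ and $|\textrm{out}\rangle$ be the unit vectors that describe two incoming and two outgoing pions. Let $|\chi\rangle$ be the component of $j(0)|0\rangle$ in this space, normalized to $\langle\chi|\chi\rangle=\rho(s)$. Then
\begin{equation}
\label{eq:gram}
\langle\textrm{out}|\textrm{in}\rangle=S=\eta e^{2i\delta},\qquad
\langle\textrm{out}|\chi\rangle=\sqrt{c\sigma}\,F,\qquad
\langle\textrm{in}|\chi\rangle=\sqrt{c\sigma}\,F^*,
\end{equation}
where $\delta$ and $\eta$ are the $\pi\pi$ phase shift and elasticity. The last relation follows from time reversal. Positivity of this Gram matrix underlies the \L ukaszuk inequality \cite{Luk} and the form factor bootstrap \cite{KKP,HK}. We use it in the following form.

For a complex number $\phi=|\phi|e^{i\theta}$, define $\langle u|=(\phi\langle\textrm{out}|-\phi^*\langle\textrm{in}|)/2i$. By Eq.~\eqref{eq:gram}, $\langle u|\chi\rangle=\sqrt{c\sigma}\,\textrm{Im}(\phi F)$ and
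\begin{equation}
\label{eq:N}
\langle u|u\rangle=N\equiv\tfrac12\left[|\phi|^2-\textrm{Re}(\phi^2S)\right]
=\tfrac12|\phi|^2\left[1-\eta\cos2(\delta+\theta)\right].
\end{equation}
The Schwarz inequality then gives
\begin{equation}
\label{eq:point}
c\,\sigma\,[\textrm{Im}(\phi F)]^2\leq N\rho .
\end{equation}
This holds at every energy, whatever channels are open. For $\eta=1$ we have $N=|\phi|^2\sin^2(\delta+\theta)$, and the choice $\theta=-\delta$ returns Watson's theorem. Where $S$ is unknown, we may replace $N$ by its upper limit $|\phi|^2$.

Next let $\phi(s)$ be a real analytic function in the cut plane, continuous up to the cut and $O(|s|^{-1/2})$ at infinity. Cauchy's formula for the derivative of $\phi F$ at the origin reads
\begin{equation}
\label{eq:disp}
F(0)\,L=\frac1\pi\int_{4m_\pi^2}^\infty\frac{ds}{s^2}\,\textrm{Im}(\phi F),\qquad
L\equiv\phi'(0)+\tfrac16\langle r^2\rangle\phi(0).
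\end{equation}
We insert Eq.~\eqref{eq:point} and apply the Schwarz inequality again, with any positive weight $W(s)$:
\begin{equation}
\label{eq:cs}
c\,F(0)^2L^2\leq\left[\frac1\pi\int\frac{ds}{s^2}\sqrt{\frac{N\rho}{\sigma}}\right]^2\leq D\int ds\,W\rho,\qquad
D\equiv\frac1{\pi^2}\int_{4m_\pi^2}^\infty\frac{N\,ds}{\sigma\,s^4\,W}.
\end{equation}
The form factor on the cut has been eliminated. Bounding an extremal problem by test functions in this way is standard in the theory of Hardy spaces \cite{Duren}. It avoids the integral equation of Ref.~\cite{Caprini}.

For the pure Laplace weight $W=e^{-s\tau}$, no bound of this type can hold for all polynomially bounded form factors. To see this, let $P=1+s^2R(s)$, with $R$ a real polynomial. If the pair $(F,\rho)$ satisfies Eq.~\eqref{eq:point}, so does $(PF,P^2\rho)$, with the same $F(0)$ and $\langle r^2\rangle$. The measure $s^4e^{-s\tau}\rho\,ds$ has a finite exponential moment, so polynomials are dense in its $L^2$ space. Taking $R$ close to $-1/s^2$ makes $\int ds\,e^{-s\tau}P^2\rho$ arbitrarily small. The H\"older inequalities used in Ref.~\cite{Yuan} do not prevent this, because $P^2\rho\geq0$.

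What is missing is quantitative control at large $s$, and Eq.~\eqref{eq:second} supplies it. We therefore choose
\begin{equation}
\label{eq:W}
W_\tau(s)=e^{-s\tau}+\frac{\epsilon}{(1+s/Q^2)^3},\qquad\epsilon>0 .
\end{equation}
The integrand of $D$ is then $O(s^{-2})$ at infinity, and $D$ converges. Equations~\eqref{eq:laplace} and \eqref{eq:second} give $\int ds\,W_\tau\rho=m_q^2(2\,\textrm{GeV})\,T_\tau$ with a calculable $T_\tau$. Our master inequality follows:
\begin{equation}
\label{eq:master}
m_q(2\,\textrm{GeV})\geq F(0)\,\Big|\phi'(0)+\tfrac16\langle r^2\rangle\phi(0)\Big|\sqrt{\frac{3}{32\pi^2\,T_\tau D_\tau}} .
\end{equation}
It holds for every admissible $\phi$. A poor choice weakens the limit but cannot invalidate it.

\section{Numerical results}

We set $Q=2\,\textrm{GeV}$ and $\epsilon=0.03$, and consider $\tau=1\,\textrm{GeV}^{-2}$ and $\tau=0.5\,\textrm{GeV}^{-2}$. We use $\alpha_s(m_\tau)=0.314\pm0.007$ with four-loop running, so that $\alpha_s(2\,\textrm{GeV})/\pi=0.0938$. The nonperturbative parameters are those of Ref.~\cite{Yuan}:
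\begin{equation}
\begin{split}
&\langle\alpha_sG^2\rangle=0.07\,\textrm{GeV}^4,\qquad\langle m_q\bar qq\rangle=-(0.1\,\textrm{GeV})^4,\\
&\alpha_s\langle\bar qq\rangle^2=1.49\times10^{-4}\,\textrm{GeV}^6,\qquad\rho_c^{-1}=0.6\,\textrm{GeV}.
\end{split}
\end{equation}
Of the two values $\kappa=2$ and $\kappa=3$ used there, we take $\kappa=2$, which gives the weaker limit. The coefficient of $m_q^2$ in Eq.~\eqref{eq:second} is $0.956\,\textrm{GeV}^4$. We enlarge it to $1.0\pm0.1\,\textrm{GeV}^4$ to cover power corrections and higher orders. The resulting $T_\tau$ is given in TABLE~\ref{tab:qcd}.

\begin{table}[htbp]
\centering
\begin{tabular}{ccc|ccccc|c}
\hline\hline
$\tau/\textrm{GeV}^{-2}$&$a(\mu)$&$m_q^2(\mu)/m_q^2(2\,\textrm{GeV})$&pert.&dim.\ 4&dim.\ 6&inst.&$\epsilon$ term&$T_\tau$\\
\hline
1&0.1519&1.758&0.3219&0.0162&$-0.0215$&0.0531&0.030&$0.400\pm0.046$\\
0.5&0.1149&1.256&0.7325&0.0103&$-0.0074$&0.0127&0.030&$0.778\pm0.038$\\
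\hline\hline
\end{tabular}
\caption{\label{tab:qcd}Contributions to $T_\tau$ in GeV$^4$.}
\end{table}

The perturbative series in Eq.~\eqref{eq:laplace} is $1+0.733+0.507+0.186-0.017$ at $\tau=1\,\textrm{GeV}^{-2}$ and $1+0.554+0.290+0.081-0.006$ at $\tau=0.5\,\textrm{GeV}^{-2}$. The last term may be small by accident, so we take the whole $a^3$ term as the truncation error. The errors of $T_1$ (of $T_{0.5}$), in GeV$^4$, are then:
\begin{itemize}
\item 0.025 (0.031) from the truncation and 0.024 (0.021) from $\alpha_s$;
\item 0.027 (0.006) from a 50\% change of the instanton term;
\item 0.009 (0.006) from a 50\% change of the gluon condensate;
\item 0.011 (0.004) from $\kappa=2\pm1$, and 0.003 from the $\epsilon$ term.
\end{itemize}
They are added in quadrature.

For $\delta$ and $\eta$ we use the dispersively constrained fit (CFD) of Ref.~\cite{GKPY}, Eqs.~(6), (7), (10) and (11), up to $s_2=4m_K^2+1\,\textrm{GeV}^2=1.984\,\textrm{GeV}^2$.\footnote{The parameters are $B_{0,1,2,3}=7.14,\,-25.3,\,-33.2,\,-26.2$; $z_0=m_\pi$; $d_0,c,B,C,D=226.5^\circ,\,-81^\circ,\,93.3^\circ,\,48.7^\circ,\,-88.3^\circ$; and $\tilde\epsilon_{1,2,3,4}=4.9,\,-15.1,\,4.7,\,0.32$, in the notation of that paper. The masses are $m_\pi=139.57$, $m_K=496$ and $m_\eta=547.51\,\textrm{MeV}$.} Above $s_2$ we put $N=|\phi|^2$.

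The low-energy theorem gives $F(0)=(0.99\pm0.02)m_\pi^2$ \cite{GM}. The scattering data refer to the charged pion mass, whereas the physical $m_q$ corresponds to $m_\pi\simeq135\,\textrm{MeV}$. We convert with $m_q\propto m_\pi^2$, which amounts to using the neutral mass in $F(0)$, as in Ref.~\cite{LRT}. Thus $F(0)=0.01804\,\textrm{GeV}^2$. The charged mass would raise the limits below by 7\%.

With $s$ in GeV$^2$, our test function is
\begin{equation}
\label{eq:phi}
\phi(s)=\frac{v^2+v+0.32}{(v+0.6)(v^2+1.1v+1.4)},\qquad v=\sqrt{4m_\pi^2-s}.
\end{equation}
Its coefficients were chosen to make $D/L^2$ small, and we do not claim that they are optimal. The cut plane corresponds to $\textrm{Re}\,v>0$ and all three poles have $\textrm{Re}\,v<0$, so $\phi$ is admissible. At $s=0$ we have $v=0.27914$, and
\begin{equation}
\label{eq:L}
\phi(0)=0.43146,\qquad\phi'(0)=-0.18165\,\textrm{GeV}^{-2},\qquad
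L=1.8468\left(\frac{\langle r^2\rangle}{\textrm{fm}^2}-0.0984\right)\textrm{GeV}^{-2}.
\end{equation}

On the upper edge of the cut, $v=-i\sqrt{s-4m_\pi^2}$. We split the integral $D_\tau$ into four regions and use in each a variable $x$ that removes the threshold square root or the infinite range. TABLE~\ref{tab:D} lists the integrand
\begin{equation}
I_\tau=\left|\frac{ds}{dx}\right|\frac{N}{\pi^2\sigma s^4W_\tau}
\end{equation}
at every node, so that each entry can be checked directly from Eqs.~\eqref{eq:N}, \eqref{eq:W} and \eqref{eq:phi}.

\begin{table}[htbp]
\centering
\begin{tabular}{c|cccccc|cc}
\hline\hline
Region&$x$&$s$&$\delta$ (deg)&$\eta$&$|\phi|^2$&$\theta$ (deg)&$I_1$&$I_{0.5}$\\
\hline
I&0.1&0.0879&4.99&1&0.1475&$-3.89$&0.0575&0.0551\\
$x=\sqrt{s-4m_\pi^2}$&0.2&0.1179&12.39&1&0.1560&$-7.91$&0.3735&0.3527\\
&0.3&0.1679&23.47&1&0.1740&$-11.82$&0.8500&0.7835\\
&0.4&0.2379&37.63&1&0.2062&$-14.97$&1.1604&1.0338\\
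&0.5&0.3279&52.66&1&0.2572&$-16.66$&1.1978&1.0216\\
&0.6&0.4379&66.54&1&0.3310&$-16.41$&1.0652&0.8613\\
&0.7&0.5679&79.05&1&0.4296&$-14.02$&0.8832&0.6706\\
&0.8&0.7179&91.98&1&0.5491&$-9.49$&0.6894&0.4868\\
\hline
II&0.5159&0.7179&91.98&1&0.5491&$-9.49$&0.4446&0.3139\\
$x=\sqrt{4m_K^2-s}$&0.3869&0.8344&108.6&1&0.6380&$-5.2$&0.2273&0.1517\\
&0.2579&0.9175&135.8&1&0.6955&$-1.8$&0.0668&0.0428\\
&0.1290&0.9674&174.8&1&0.7267&0.2&0.0004&0.0003\\
\hline
III&0.125&0.9997&228.0&0.373&0.7453&1.6&0.0272&0.0168\\
$x=\sqrt{s-4m_K^2}$&0.250&1.0466&232.6&0.303&0.7700&3.5&0.0515&0.0310\\
&0.375&1.1247&240.8&0.368&0.8047&6.8&0.0737&0.0428\\
&0.500&1.2341&250.8&0.493&0.8391&11.3&0.0917&0.0505\\
&0.625&1.3747&258.3&0.640&0.8600&16.9&0.0964&0.0496\\
&0.750&1.5466&270.2&0.774&0.8557&23.1&0.0797&0.0378\\
&0.875&1.7497&288.0&0.862&0.8214&29.7&0.0397&0.0171\\
&1.000&1.9841&313.8&0.899&0.7615&36.0&0.0055&0.0021\\
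\hline
IV&1&1.984&--&--&0.7615&--&0.0688&0.0265\\
$x=s_2/s$&7/8&2.268&--&--&0.6813&--&0.0618&0.0209\\
&6/8&2.645&--&--&0.5822&--&0.0556&0.0158\\
&5/8&3.175&--&--&0.4719&--&0.0515&0.0115\\
&4/8&3.968&--&--&0.3588&--&0.0518&0.0083\\
&3/8&5.291&--&--&0.2510&--&0.0621&0.0063\\
&2/8&7.936&--&--&0.1537&--&0.0842&0.0062\\
&1/8&15.87&--&--&0.0698&--&0.0580&0.0236\\
&0&$\infty$&--&--&0&--&0.0266&0.0266\\
\hline\hline
\end{tabular}
\caption{\label{tab:D}The integrand of $D_\tau$ in GeV units. In regions I--III it vanishes at $x=0$.}
\end{table}

Simpson's rule, applied to regions I--IV in turn, gives (in GeV$^{-6}$)
\begin{equation}
\label{eq:D}
\begin{split}
D_1&=0.5947+0.0640+0.0583+0.0588=0.776,\\
D_{0.5}&=0.5035+0.0433+0.0311+0.0151=0.593.
\end{split}
\end{equation}
The trapezoidal rule on the same nodes changes no partial integral by more than 0.003, and neither total by more than 0.001.

Since $N$ is linear in $S$, an error band for $S$ translates point by point into a band for $D$. We allow a 4\% change of $\delta$ in region I, a change of $10^\circ$ in region II, and $|\Delta S|\leq0.3$ in region III. With all changes in the unfavorable direction, $D_1$ rises by $0.065+0.005+0.014=0.084$ and $D_{0.5}$ by $0.068$. Exact elasticity below the $K\bar K$ threshold is not needed either. A four-pion inelasticity as large as $1-\eta=0.02$ would change $D_1$ by less than 0.007.

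Inserting TABLE~\ref{tab:qcd} and Eqs.~\eqref{eq:L} and \eqref{eq:D} into Eq.~\eqref{eq:master}, we obtain for any value of the radius
\begin{equation}
\label{eq:line}
m_q(2\,\textrm{GeV})\geq\left(\frac{\langle r^2\rangle}{\textrm{fm}^2}-0.098\right)\times
\begin{cases}
5.83\pm0.47\,\textrm{MeV},&\tau=1\,\textrm{GeV}^{-2},\\
4.78\pm0.31\,\textrm{MeV},&\tau=0.5\,\textrm{GeV}^{-2}.
\end{cases}
\end{equation}
The two-channel dispersive value $\langle r^2\rangle=0.61\pm0.04\,\textrm{fm}^2$ \cite{CGL} leads to our main result,
\begin{equation}
\label{eq:result}
m_q(2\,\textrm{GeV})\geq2.98\pm0.23\,(\textrm{radius})\pm0.16\,(\pi\pi)\pm0.06\,(F(0))\pm0.17\,(\textrm{QCD})\,\textrm{MeV}=2.98\pm0.34\,\textrm{MeV},
\end{equation}
where the error is the uncertainty of the limit. At $\tau=0.5\,\textrm{GeV}^{-2}$ the condensates and the instanton together are 2\% of $T_\tau$, and we find
\begin{equation}
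\label{eq:safe}
m_q(2\,\textrm{GeV})\geq2.45\pm0.25\,\textrm{MeV}.
\end{equation}

The radius is the largest source of uncertainty. The recent lattice value $0.515(43)\,\textrm{fm}^2$ \cite{Mainz} would lower Eq.~\eqref{eq:result} to $2.43\pm0.32\,\textrm{MeV}$. The inelastic data matter little. If we discard them and put $N=|\phi|^2$ in region III, its contribution to $D_1$ becomes 0.092 and the limit becomes $2.92\,\textrm{MeV}$. Omitting the instanton term would raise Eq.~\eqref{eq:result} to $3.20\,\textrm{MeV}$.

TABLE~\ref{tab:comp} compares these results with Ref.~\cite{Caprini}, at the radius for which that paper quotes its final limit. Equation~\eqref{eq:result} exceeds the corrected limit by almost 50\%, and its central value is above even the uncorrected one. Most of the gain comes from the weight~\eqref{eq:W}. The limit of Ref.~\cite{Caprini} rises with decreasing radius while ours falls, so the gain is smaller at the lattice radius.

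\begin{table}[htbp]
\centering
\begin{tabular}{l|c}
\hline\hline
&Lower limit on $(m_u+m_d)(2\,\textrm{GeV})$/MeV\\
\hline
Ref.~\cite{Caprini}, as published&5.68\\
Ref.~\cite{Caprini}, with the normalization \eqref{eq:norm}&4.02\\
This work, $\tau=0.5\,\textrm{GeV}^{-2}$&4.89\\
This work, $\tau=1\,\textrm{GeV}^{-2}$, elastic data only&5.84\\
This work, $\tau=1\,\textrm{GeV}^{-2}$&5.97\\
\hline\hline
\end{tabular}
\caption{\label{tab:comp}Scalar-channel limits at $\langle r^2\rangle=0.61\,\textrm{fm}^2$. Ref.~\cite{Caprini} quotes the most conservative value within the 2\% error of $F(0)$. The same convention would lower our entries by 2\%.}
\end{table}

The same correction turns the limit $9.7\pm0.4\,\textrm{MeV}$ of Ref.~\cite{DRT} into $6.9\pm0.3\,\textrm{MeV}$. This removes its conflict with the lattice value $6.77(8)\,\textrm{MeV}$. It remains higher than our limit, but it rests on the three extra assumptions listed in the Introduction.

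We can also compare with the pion channel. The current $m_q\bar q\,i\gamma_5\tau^3q$ is the chiral partner of $j$, so the two QCD sides differ only in the quark condensate terms. With $F_\pi=92.2\,\textrm{MeV}$, the pion pole contributes $F_\pi^2m_\pi^4W_\tau(m_\pi^2)=2.86$ and $2.88$ at our two values of $\tau$, in units of $10^{-6}\,\textrm{GeV}^6$. For $\langle r^2\rangle=0.61\,\textrm{fm}^2$, Eq.~\eqref{eq:cs} gives $3.56$ and $4.66$. At equal QCD input, the scalar limit on $m_q$ is therefore 12\% and 27\% above the pion-pole limit. Comparable or larger numbers have been quoted in the pion channel \cite{LRT,Narison}. They use other weights or other treatments of the QCD side, and this comparison does not apply to them directly.

Finally, Eq.~\eqref{eq:line} can be read in the opposite direction. With the lattice quark mass \cite{FLAG} and $\tau=1\,\textrm{GeV}^{-2}$, it gives
\begin{equation}
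\langle r^2\rangle\leq0.68\pm0.05\,\textrm{fm}^2 .
\end{equation}
The upper limits on the radius in Ref.~\cite{Caprini} were too weak to be useful. Ours lies just above the two-channel value, and below the central value of the single-channel estimate $0.75\pm0.07\,\textrm{fm}^2$ \cite{Ynd}, which it does not exclude.

\section{Conclusions}

We have replaced the Breit-Wigner and continuum model of the $I=0$ scalar Laplace sum rule by the inequality~\eqref{eq:master}. Its hadronic side follows from analyticity and unitarity, with $F(0)$, $\langle r^2\rangle$ and the $\pi\pi$ $S$-matrix element as the only inputs. For the dispersive value of the radius it gives $m_q(2\,\textrm{GeV})\geq2.98\pm0.34\,\textrm{MeV}$. To our knowledge, this is the strongest limit obtained in this channel without modeling the spectral density. We have also found that the earlier unitarity bounds in the channel are too large by a factor $\sqrt2$, which accounts for a reported conflict with lattice QCD.

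The result is one-sided, and it does not compete with the precision of the lattice determination. Its strongest form also relies on the QCD expansion at $\mu=1\,\textrm{GeV}$ and on the instanton liquid model, whereas Eq.~\eqref{eq:safe} is almost independent of both. Even so, for the lattice mass the inequality accounts for about three quarters of the sum rule at $\tau=1\,\textrm{GeV}^{-2}$, compared with 40\% for the central value of Ref.~\cite{Yuan}. Settling the difference between the dispersive and lattice values of the scalar radius would sharpen it most.

\end{document}
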